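\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}

\begin{document}

\title{Non-minimal inflation on a warped DGP brane with the bulk included:\\
frame-independent spectra and sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the leading slow-roll spectra of an inflaton with an arbitrary non-minimal coupling to induced gravity on the normal branch of a warped DGP braneworld, keeping the five-dimensional perturbations. The inflaton mixes with the bending of the brane already in the de Sitter limit, and we remove this mixing exactly. Both spectra are then fixed by the horizon entropy, $r=-8n_T$ holds for every coupling function, and the Jordan and Einstein frames agree. For the coupling $\xi\varphi^2$ we bound the predictions over all brane tensions, crossover scales and $\xi>0$. A quadratic potential obeys $1-n_s\ge 8\xi/(1+3\xi)$, and $r\le0.036$ with $N\le60$ e-folds forces $n_s<0.964$. A quartic potential has a new high-energy attractor $r=16/(3N^2)$, which at large $N$ is the smallest value the model can produce. In its large field regime we find the complete attainable region of the $(n_s,r)$ plane.
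\begin{description}
\item[PACS numbers] 98.80.Cq,\, 04.50.-h
\item[Key Words] Brane Inflation, Non-minimal Coupling, Conformal Frames, Primordial Gravitational Waves
\end{description}
\end{abstract}

\maketitle

\section{Introduction}

The spectra generated during inflation are now measured well enough to test the theory of gravity that operated at that time. Planck finds a scalar index $n_s=0.9649\pm0.0042$ \cite{Planck}, and its combination with ACT, lensing and DESI data gives $n_s=0.9743\pm0.0034$ \cite{ACT}. BICEP/Keck limits the tensor-to-scalar ratio to $r<0.036$ at $95\%$ confidence \cite{BK}.

One theory that can be tested in this way is the warped DGP braneworld \cite{MMT}. It joins the anti-de Sitter bulk of Randall and Sundrum (RS) \cite{RS} to the brane curvature term of Dvali, Gabadadze and Porrati \cite{DGP}. For a minimally coupled inflaton the predictions are well understood. The RS spectra were obtained in Refs.~\cite{MWBH,LMW} and satisfy the usual consistency relation \cite{HL}. Bouhmadi-L\'opez, Maartens and Wands extended these results to a constant induced gravity term \cite{BMW}. In these models the inflaton mixes with the bulk only through slow-roll corrections \cite{KM,KMW}. Recent studies of RS inflation deal with the new data \cite{Bernal} and with the signal of the Kaluza-Klein continuum \cite{Aoki}.

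Less is known when the inflaton multiplies the induced curvature. Bouhmadi-L\'opez and Wands derived the field equations and the homogeneous perturbations of de Sitter branes, and noted that the bulk obstructs the usual passage to an Einstein frame \cite{BW}. Spectra were discussed in Refs.~\cite{NF,NR,NR2,ZZL}. Nozari and Rashidi \cite{NR} treated both conformal frames, with the bulk perturbations neglected and a four-dimensional tensor amplitude. They concluded that the frames are inequivalent, that the non-minimal coupling generates isocurvature modes, and that a quadratic potential with $\xi=1/8$ in the Jordan frame fits the data best. For a quartic potential they reported $r\sim10^{-21}$. The study of Higgs inflation in Ref.~\cite{ZZL} also uses four-dimensional formulae for the amplitudes. To our knowledge, the spectra of the non-minimal model have not been derived from the five-dimensional theory.

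We give that derivation here. The bulk cannot be left out, because the non-minimal coupling makes the inflaton bend the brane at zeroth order in slow roll. The resulting spectra are Eqs.~(\ref{Pz}) and (\ref{PT}), and they do not depend on the frame. We use them to bound the monomial models over their whole parameter space, in Eqs.~(\ref{q1}), (\ref{q2}), (\ref{floor}) and (\ref{window}). These results replace the conclusions of Ref.~\cite{NR} quoted above. Throughout, we work on the normal branch, in the Bunch-Davies state, and at leading order in slow roll.

\section{Background dynamics in Jordan frame}

We write the action of Ref.~\cite{NR}, with its boundary term, as
\begin{align}
S={}&\frac{M^3}{2}\int d^5x\sqrt{-g}\,\big(R^{(5)}+12\mu^2\big)\nonumber\\
&+\int d^4x\sqrt{-q}\Big[2M^3K+\frac{F}{2}R-\frac12(\partial\varphi)^2-U\Big].
\label{action}
\end{align}
Here $M^3=\kappa_5^{-2}$, $\Lambda_5=-6\mu^2$, $F=\kappa_4^{-2}+f(\varphi)\ge0$, and $U=\lambda+V(\varphi)$ includes the tension $\lambda$. The bulk consists of two mirror copies, and $K_{\mu\nu}$ is the extrinsic curvature for the normal pointing out of either copy. A prime denotes $d/d\varphi$. The junction condition, the scalar equation and the Gauss equation are
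\begin{align}
&2M^3(K^\mu_\nu-K\delta^\mu_\nu)=\partial^\mu\varphi\,\partial_\nu\varphi-\delta^\mu_\nu\Big[\frac12(\partial\varphi)^2+U\Big]\nonumber\\
&\hspace{2.6cm}-FG^\mu_\nu+\nabla^\mu\nabla_\nu F-\delta^\mu_\nu\Box F,\label{junction}\\
&\Box\varphi-U'+\tfrac12F'R=0,\label{KG}\\
&R=K^2-K^\mu_\nu K^\nu_\mu-12\mu^2.\label{Gauss}
\end{align}

Consider a flat FRW brane. Dark radiation decays as $a^{-4}$ and we drop it. On the normal branch $K^i_j=W\delta^i_j$ with $W=\sqrt{H^2+\mu^2}$, so that
\begin{align}
&3FH^2+3H\dot F+6M^3W=\tfrac12\dot\varphi^2+U,\label{F1}\\
&\ddot\varphi+3H\dot\varphi+U'-3F'(\dot H+2H^2)=0,\label{KG0}
\end{align}
in agreement with Ref.~\cite{BW}. The Friedmann equation of Ref.~\cite{NR} differs from (\ref{F1}): it lacks the term $3fH^2$ and has $6H\dot F$ in place of $3H\dot F$. Differentiating (\ref{F1}) and using (\ref{KG0}) gives
\begin{equation}
2F_S\dot H+\ddot F-H\dot F+\dot\varphi^2=0,\qquad F_S\equiv F+\frac{M^3}{W}.
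\label{F2}
\end{equation}

Let $H_0(\varphi)$ be the expansion rate with the field held at rest,
\begin{equation}
3FH_0^2+6M^3W_0=U,\qquad W_0=\sqrt{H_0^2+\mu^2},
\label{H0}
\end{equation}
and define
\begin{equation}
Z=1+\frac{3F'^2}{2F_S},\qquad j=U'-6F'H_0^2 .
\label{Zj}
\end{equation}
Subtracting (\ref{H0}) from (\ref{F1}) gives $3\bar F(H^2-H_0^2)=\frac12\dot\varphi^2-3H\dot F$, where $\bar F=F+2M^3/(W+W_0)$. With this and (\ref{F2}), Eq.~(\ref{KG0}) takes the exact form
\begin{align}
Z\ddot\varphi&+3H\dot\varphi\Big[1+\frac{2F'^2}{\bar F}-\frac{F'^2}{2F_S}\Big]\nonumber\\
&+F'\dot\varphi^2\Big[\frac{3(1+F'')}{2F_S}-\frac1{\bar F}\Big]+j=0.
\label{exact}
\end{align}

A second effective Planck mass will normalize the graviton:
\begin{align}
F_T&=F+M^3H^2\int_{H^2}^\infty\frac{dz}{z^2\sqrt{z+\mu^2}}\nonumber\\
&=F+\frac{M^3}{\mu^2}\Big[W-\frac{H^2}{\mu}\,{\rm arcsinh}\frac{\mu}{H}\Big].
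\label{FT}
\end{align}
Appendix \ref{appA} shows that $\frac23F_S\le F_T\le F_S$. By slow roll we mean that
\begin{equation}
\epsilon=\frac{Z\dot\varphi^2}{2H^2F_T},\qquad \delta=\frac{\dot F}{HF_S}
\end{equation}
are small, together with $\ddot\varphi/(H\dot\varphi)$, $\dot Z/(HZ)$ and $\ddot F/(H^2F_S)$. Note that $\delta^2\le\frac43\epsilon$. Under these conditions $H\simeq H_0$ and $\bar F\simeq F_S$, and only the second and last terms of (\ref{exact}) remain:
\begin{equation}
3HZ\dot\varphi\simeq-j .
\label{SR}
\end{equation}
In slow-roll formulae $H$ will stand for $H_0(\varphi)$.

This motion is a gradient flow. Define
\begin{equation}
{\cal S}(\varphi)=\frac{8\pi^2F_T}{H^2}=8\pi^2\!\int_{H^2}^\infty\!\Big(F+\frac{M^3}{\sqrt{z+\mu^2}}\Big)\frac{dz}{z^2}.
\label{entropy}
\end{equation}
It is the entropy of the de Sitter horizon, namely the brane term $8\pi^2F/H^2$ plus the area term of the horizon in the bulk \cite{HMS}. Equation (\ref{H0}) gives $3F_S(H^2)'=U'-3F'H^2$, and therefore
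\begin{equation}
{\cal S}'=8\pi^2\Big[\frac{F'}{H^2}-\frac{F_S(H^2)'}{H^4}\Big]=-\frac{8\pi^2j}{3H^4}.
\end{equation}
Hence (\ref{SR}) reads
\begin{equation}
\frac{d\varphi}{d\ln a}=\frac{H^2{\cal S}'}{8\pi^2Z}=\frac{F_T}{Z}\,(\ln{\cal S})' .
\label{flow}
\end{equation}

\section{Perturbations in Jordan frame}

Let $\varphi_*$ be the field value at which a given mode crosses the Hubble radius, and split off the term $j(\varphi_*)(\varphi-\varphi_*)$ from $U$. The remaining potential has an exact de Sitter solution with $\varphi=\varphi_*$, $H=H_0(\varphi_*)$ and $U'=6F'H^2$. The term that was split off acts as a source which drives the slow roll. As in the minimal theory \cite{MWBH,BMW}, the leading spectra are those of the linear fluctuations about this reference solution.

Its bulk metric is
\begin{equation}
ds^2=dy^2+n^2(y)\gamma_{\mu\nu}dx^\mu dx^\nu,\quad n=\frac H\mu\sinh\mu(y_h-y).
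\end{equation}
Here $\gamma_{\mu\nu}$ is the de Sitter metric with Hubble rate $H$, the brane lies at $y=0$ with $n(0)=1$, and $0<y<y_h$.

\subsection{Scalar perturbations}

The perturbation $\delta\varphi(x)$ is gauge invariant, since $\varphi_*$ is constant. We first solve the gravitational equations for an \emph{arbitrary} $\delta\varphi$. Leave the bulk metric unchanged and move the brane to $y=-\vartheta(x)$, which is the bending mode of Ref.~\cite{GT}. The induced metric becomes $(1+2\sigma)\gamma_{\mu\nu}$ with $\sigma=W\vartheta$, and $\delta K^\mu_\nu=-(\nabla^\mu\nabla_\nu+H^2\delta^\mu_\nu)\vartheta$. In terms of the operator
\begin{equation}
{\cal D}^\mu_\nu=\nabla^\mu\nabla_\nu-\delta^\mu_\nu(\Box+3H^2)
\end{equation}
we have
\begin{equation}
\delta(K^\mu_\nu-K\delta^\mu_\nu)=-{\cal D}^\mu_\nu\vartheta,\qquad \delta G^\mu_\nu=-2{\cal D}^\mu_\nu\sigma .
\end{equation}
Since $G^\mu_\nu=-3H^2\delta^\mu_\nu$ and $U'\delta\varphi=6H^2\delta F$, the right-hand side of (\ref{junction}) changes by ${\cal D}^\mu_\nu(\delta F+2F\sigma)$. All ten junction conditions thus reduce to
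\begin{equation}
{\cal D}^\mu_\nu\big(\delta F+2F\sigma+2M^3\vartheta\big)=0 .
\label{key}
\end{equation}
They are solved by
\begin{equation}
\sigma=W\vartheta=-\frac{\delta F}{2F_S},\qquad \delta R=\frac{3(\Box+4H^2)\delta F}{F_S},
\label{bend}
\end{equation}
where we used $\delta R=-6(\Box+4H^2)\sigma$. The bulk equations hold trivially.

Any other solution of the linearized gravitational equations differs from (\ref{bend}) by a solution with $\delta\varphi=0$. For such a solution (\ref{Gauss}) gives $\delta R=6W\delta K$, while the trace of (\ref{junction}) gives $F\delta R=-6M^3\delta K$. Thus $F_S\,\delta R=0$. The value of $\delta R$ in (\ref{bend}) is therefore exact, whatever the state of the bulk gravitons. Inserting it in (\ref{KG}), we find
\begin{align}
&Z(\Box-m^2)\delta\varphi=0,\label{wave}\\
&Zm^2=U''-6F''H^2-\frac{6F'^2H^2}{F_S}.\nonumber
\end{align}
For homogeneous $\delta\varphi$ this is the equation of Ref.~\cite{BW}. Restoring the source puts $j$ on the right-hand side and reproduces (\ref{SR}).

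To quantize we need the action as well as the equation of motion. Write the gravitational variables as (\ref{bend}) plus a remainder. Because (\ref{bend}) solves the gravitational equations for every $\delta\varphi$, the quadratic action has no cross term between $\delta\varphi$ and the remainder. Its variation with respect to $\delta\varphi$ is the left-hand side of (\ref{wave}). Hence
\begin{equation}
S_2=S_2^{\rm grav}-\frac Z2\int d^4x\sqrt{-\gamma}\,\big[(\partial\delta\varphi)^2+m^2\delta\varphi^2\big],
\label{S2}
\end{equation}
where $S_2^{\rm grav}$ is the action for a brane with constant $F$ and $U$. This diagonalization is exact in $F'$, $M$ and $\mu$. Since $Z\ge1$, the inflaton is never a ghost.

The gravitational sector is known. On the normal branch it contains one massless graviton and a continuum with masses above $3H/2$, which decays outside the Hubble radius, and it has no scalar zero mode \cite{BMW,KM}. So $\delta\varphi$ is the only light scalar. It leaves the bulk Weyl tensor unperturbed, and the non-minimal coupling generates no isocurvature mode at this order.

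In slow roll $|m^2|\ll H^2$, as follows from $Zm^2=j'+2F'j/F_S$ and (\ref{SR}). The canonical field $\sqrt Z\,\delta\varphi$ then has the spectrum $(H/2\pi)^2$ at Hubble crossing. In the curvature perturbation $\zeta=\sigma-H\delta\varphi/\dot\varphi$, the first term is $\delta/2$ times the second. The modes of $S_2^{\rm grav}$ have amplitude of order $H/\sqrt{F_T}$ at most, which is smaller than the second term by a factor of order $\sqrt\epsilon$. The perturbation is adiabatic, so $\zeta$ is conserved afterwards \cite{WMLL}, and
\begin{equation}
{\cal P}_\zeta=\frac{H^4}{4\pi^2Z\dot\varphi^2}=\frac{9ZH^6}{4\pi^2j^2}.
\label{Pz}
\end{equation}

\subsection{Tensor perturbations}

On any FRW brane in the unperturbed bulk, each polarization $h$ obeys the massless wave equation in five dimensions \cite{LMW}. The tensor part of (\ref{junction}) is
\begin{equation}
2M^3\partial_\perp h=\nabla^\mu(F\nabla_\mu h),
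\label{tj}
\end{equation}
where $\partial_\perp$ is the outward normal derivative. On the reference solution the zero mode is independent of $y$ and satisfies $\Box h=0$. Its kinetic term is that of general relativity, with squared Planck mass $F+2M^3\int_0^{y_h}n^2dy$ \cite{BMW}. The substitution $z=H^2/n^2$ shows that this equals $F_T$. Therefore
\begin{equation}
{\cal P}_T=\frac{2H^2}{\pi^2F_T}=\frac{16}{\cal S}.
\label{PT}
\end{equation}

One more step is needed before (\ref{PT}) can be differentiated. In plateau models $\delta\sim1/N$ while $n_T\sim1/N^2$. A relative correction of order $\delta$ to (\ref{PT}) would then change $n_T$ at leading order. We now show that there is no such correction.

To first order in the departure from $\varphi_*$, the rolling background is the bent brane (\ref{bend}) with homogeneous $\delta F(t)$. For a $y$-independent $h$ with $\Box h=0$, the two sides of (\ref{tj}) are
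\begin{equation}
-2M^3\,\partial\vartheta\cdot\partial h\qquad{\rm and}\qquad\partial(\delta F+2F\sigma)\cdot\partial h .
\end{equation}
They are equal by (\ref{bend}), so the reference zero mode is still a solution. Its norm is proportional to
\begin{equation}
(1+2\sigma)(F+\delta F)+2M^3\int_{-\vartheta}^{y_h}n^2dy ,
\end{equation}
whose first-order change is $\delta F+2F\sigma+2M^3\vartheta=0$. Thus the mode and its normalization are both unchanged. Over a Hubble time, the terms omitted from (\ref{key}) are of order $\dot\varphi^2$, $j\delta\varphi$, $Zm^2\delta\varphi^2$ and $H^2\delta F^2/F_S$. All are $O(\epsilon)$ relative to $H^2F_S$. So (\ref{PT}), evaluated with $H_0(\varphi_*)$, has a relative error $O(\epsilon)$.

\subsection{The consistency relation}

Equations (\ref{flow}), (\ref{Pz}) and (\ref{PT}) give
\begin{equation}
{\cal P}_\zeta=\frac{2}{d{\cal S}/d\ln a},\qquad r=16\epsilon=8\frac{d\ln{\cal S}}{d\ln a}=-8n_T .
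\label{cons}
\end{equation}
The link between ${\cal P}_\zeta$ and the growth of entropy is known in general relativity \cite{ADNTV}. Here it holds for any $F$, $U$, $M$ and $\mu$. For $F'=0$ we recover the spectra of Ref.~\cite{BMW}. For $M\to0$ we have $F_S=F_T=F$ and recover four-dimensional scalar-tensor gravity.

\section{Explicit examples: $f=\xi\varphi^2$ and monomial potentials}
\label{examples}

We now take $f=\xi\varphi^2$ with $\xi>0$, and set $\lambda=6M^3\mu$ so that the vacuum is flat. The three parameters $\kappa_4$, $M$ and $\mu$ remain free. Equation (\ref{H0}) becomes
\begin{equation}
V=3H^2(B+\xi\varphi^2),\qquad B\equiv\kappa_4^{-2}+\frac{2M^3}{W+\mu}.
\label{B}
\end{equation}
With $x=\ln H^2$, define
\begin{equation}
\psi=\frac{\xi\varphi^2}{B},\qquad s=-\frac{d\ln B}{dx},\qquad\beta=\frac{F_T-\xi\varphi^2}{B}.
\end{equation}
Since $d(BH^2)/dH^2=\kappa_4^{-2}+M^3/W$, we have $F_S=B(1+\psi-s)$ and
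\begin{equation}
Z=\frac{D}{1+\psi-s},\qquad D\equiv1-s+(1+6\xi)\psi .
\end{equation}
Four-dimensional gravity corresponds to $s=0$, $\beta=1$, and the high-energy RS regime to $s=\frac12$, $\beta=\frac13$. Appendix \ref{appA} proves that for all brane parameters
\begin{gather}
0\le s\le\tfrac12,\qquad\beta\le1-\tfrac43s,\label{sb}\\
-\tfrac12s(1-2s)\le\frac{ds}{dx}\le s(1-s)(1-2s).\label{ds}
\end{gather}

We let $N$ be the number of remaining e-folds, so that $1-n_s=d\ln{\cal P}_\zeta/dN$. We extend its integral down to $\varphi=0$. This shifts $N$ by an amount of order unity, which is comparable to the neglected slow-roll corrections.

\subsection{Quadratic potential: $V=\frac b2\varphi^2$}

Equations (\ref{B}) and (\ref{SR}) give
\begin{equation}
H^2=\frac{b\,\psi}{6\xi(1+\psi)},\qquad\frac{d\ln\varphi^2}{dN}=\frac{4\xi(1-\psi)}{Z\psi}.
\end{equation}
The field rolls to the vacuum only if $\psi<1$. Using $d\ln\varphi^2=d\ln\psi-s\,dx$, we obtain
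\begin{equation}
N=\int_0^\psi\frac{D\,d\psi}{4\xi(1-\psi^2)},\qquad r=\frac{32\xi(1-\psi)^2}{Z\psi(\psi+\beta)}.
\label{quadN}
\end{equation}
The amplitude is ${\cal P}_\zeta=H^2Z\psi/[16\pi^2\xi B(1-\psi)^2]$. Its derivative gives
\begin{align}
1-n_s&=\frac{4\xi}{\psi D}\Big[A+\psi(1-\psi^2)\frac{d\ln Z}{d\psi}\Big],\label{quadns}\\
A&\equiv2+\psi+\psi^2+s(1-\psi).\nonumber
\end{align}

Both $\varphi$ and $H$ increase with $\psi$. Hence $F_S/\varphi^2$ decreases and $Z$ increases, so the last term in (\ref{quadns}) is non-negative. Also $A\ge2+\psi+\psi^2$ and $D\le1+(1+6\xi)\psi$. For $\psi\le1$,
\begin{align}
&(1+3\xi)(2+\psi+\psi^2)-2\psi\,[1+(1+6\xi)\psi]\nonumber\\
&\qquad=(2-\psi-\psi^2)+3\xi(2+\psi-3\psi^2)\ge0 .
\end{align}
It follows that
\begin{equation}
1-n_s\ge\frac{8\xi}{1+3\xi}
\label{q1}
\end{equation}
for all $b$, $\kappa_4$, $M$ and $\mu$. Equality is approached for $s=0$ and $\psi\to1$.

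For the values $\xi=\frac1{12},\frac18,\frac16$ used in Ref.~\cite{NR}, the right-hand side is $\frac8{15},\frac8{11},\frac89$. These models therefore have no nearly scale-invariant slow-roll regime. In fact $n_s>0.95$ requires $\xi<0.0064$.

For such small couplings $Z-1\le4\xi$ is itself a slow-roll correction, and we may set $Z=1$. Appendix \ref{appB} then proves that
\begin{equation}
Nr\le2.16\quad\Longrightarrow\quad N(1-n_s)>2.2 ,
\label{q2}
\end{equation}
again for all brane parameters. So $r\le0.036$ and $N\le60$ imply $n_s<0.9634$. This does not exclude the model if the Planck tilt alone is used, but it lies more than three standard deviations below the value of Ref.~\cite{ACT}.

\subsection{Quartic potential: $V=\frac b4\varphi^4$}

In this case $j=4(V-3\xi\varphi^2H^2)/\varphi=12BH^2/\varphi$, and
\begin{equation}
\frac{H^2}{B}=\frac{b}{12\xi^2}\frac{\psi^2}{1+\psi},\qquad\frac{d\ln\varphi^2}{dN}=\frac{8\xi}{Z\psi}.
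\label{quartbg}
\end{equation}
The first relation implies
\begin{equation}
(1+s)\,dx=\frac{2+\psi}{1+\psi}\,d\ln\psi .
\label{dx}
\end{equation}
Proceeding as before, we find
\begin{align}
N&=\int_0^\psi\frac{D\,d\psi}{8\xi(1+s)(1+\psi)},\label{quartN}\\
r&=\frac{128\,\xi}{Z\psi(\psi+\beta)},\qquad{\cal P}_\zeta=\frac{b\,Z\psi^3}{768\pi^2\xi^3(1+\psi)}.\label{quartr}
\end{align}

These formulae imply a lower bound on $r$. Put
\begin{equation}
\alpha=1+\frac1{6\xi},\qquad\chi^2=\psi(\alpha\psi+\alpha-1).
\end{equation}
By (\ref{sb}), $Z(\psi+\beta)\le D\le6\xi(\alpha\psi+\alpha-1)$, and so $r\ge64/(3\chi^2)$. Using $s\le\frac12$ in (\ref{quartN}) gives
\begin{equation}
2N\ge\alpha\psi-\tfrac12(\alpha+1)\ln(1+\psi).
\label{Nlow}
\end{equation}
The right-hand side is at least $\chi-\ln(1+\chi)$. Indeed, the two expressions coincide at $\alpha=1$, and their derivatives with respect to $\alpha$ at fixed $\psi$ satisfy
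\begin{equation}
\psi-\tfrac12\ln(1+\psi)\ge\frac\psi2\ge\frac{\psi(1+\psi)}{2(1+\chi)},
\end{equation}
because $\chi\ge\psi$. For every $\xi>0$ and all brane parameters we conclude that
\begin{equation}
r\ge\frac{64}{3\chi_N^2},\qquad\chi_N-\ln(1+\chi_N)=2N .
\label{floor}
\end{equation}

At large $N$ the bound tends to $16/(3N^2)$, and it cannot be improved. For $\xi\to\infty$, $s=\frac12$ and $\beta=\frac13$ we have $\psi=\chi_N$, and $r$ exceeds the bound only by the factor $(\psi+\frac12)/(\psi+\frac13)$. Since $\chi_{60}\simeq124.8$, the quartic model predicts $r\gtrsim1.3\times10^{-3}$ whenever $N\le60$. A smaller observed value would rule it out for every choice of the bulk and brane parameters.

\section{Background dynamics in Einstein frame}

We return to general $F>0$ and $U$, and introduce
\begin{equation}
\hat q_{\mu\nu}=\Omega^2q_{\mu\nu},\quad\Omega^2=\kappa_4^2F,\quad\Big(\frac{d\hat\varphi}{d\varphi}\Big)^2=\frac{Z_4}{\Omega^2},
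\end{equation}
where $Z_4=1+3F'^2/(2F)$. The last three terms of (\ref{action}) become Einstein gravity with a canonical field $\hat\varphi$ and potential $\hat U=U/\Omega^4$. The metric induced by the bulk is still $q_{\mu\nu}=\Omega^{-2}\hat q_{\mu\nu}$, so the inflaton now couples to the bulk through its boundary condition \cite{BW}.

With $\hat a=\Omega a$ and $d\hat t=\Omega\,dt$ we have $\Omega\hat H=H+\dot F/(2F)$. Completing the square in (\ref{F1}) and dividing by $\Omega^4$ gives
\begin{align}
&\frac{3\hat H^2}{\kappa_4^2}+\frac{6M^3}{\Omega^3}\sqrt{\Big(\hat H-\frac{d\ln\Omega}{d\hat t}\Big)^2+\frac{\mu^2}{\Omega^2}}\nonumber\\
&\hspace{3.2cm}=\frac12\Big(\frac{d\hat\varphi}{d\hat t}\Big)^2+\hat U .
\label{FE}
\end{align}
Equation (84) of Ref.~\cite{NR} is what results from setting $\Omega=1$ in the second term. It describes a brane whose induced metric is $\hat q_{\mu\nu}$, which is a different theory. The two sets of predictions compared there thus belong to two different models.

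\section{Perturbations in Einstein frame}

In the new variables the conformal perturbation (\ref{bend}) is
\begin{equation}
\hat\sigma=\sigma+\frac{\delta F}{2F}=\frac{\delta F}{2}\Big(\frac1F-\frac1{F_S}\Big).
\end{equation}
It vanishes for $M=0$, but on a brane the mixing survives in this frame. The action (\ref{S2}) keeps its form, with
\begin{equation}
\hat Z=\frac{Z}{Z_4},\qquad\hat F_T=\frac{F_T}{\Omega^2},\qquad\hat H=\frac H\Omega .
\end{equation}
Since $(d\hat\varphi/d\hat t)^2=Z_4\dot\varphi^2/\Omega^4$, the spectra are
\begin{equation}
\frac{\hat H^4}{4\pi^2\hat Z\,(d\hat\varphi/d\hat t)^2}={\cal P}_\zeta,\qquad\frac{2\hat H^2}{\pi^2\hat F_T}={\cal P}_T .
\end{equation}
The agreement is not limited to slow roll. On slices of uniform $\varphi$ the factor $\Omega$ is unperturbed, so $\zeta$ and $h$ are the same variables in both frames. This argument is familiar in four dimensions \cite{MS,CY}, and it does not involve the bulk. All the bounds of Sec.~\ref{examples} therefore hold in either frame, with $N$ the Jordan frame e-fold number.

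The ordinary four-dimensional formulae do apply in another set of variables. For any reference mass $M_P$, define
\begin{equation}
\tilde V=\frac{24\pi^2M_P^4}{\cal S},\qquad d\tilde\varphi=M_P\sqrt{\frac{Z}{F_T}}\,d\varphi .
\label{equiv}
\end{equation}
Then (\ref{flow}) becomes $d\tilde\varphi/d\ln a=-M_P^2\,d\ln\tilde V/d\tilde\varphi$, and (\ref{PT}) and (\ref{cons}) become the spectra of a canonical field with potential $\tilde V$ in general relativity. Thus, at leading order, every model of the form (\ref{action}) has an explicit four-dimensional counterpart. It reduces to the usual Einstein frame model for $M\to0$.

\section{A special case: the large field regime}

Consider the quartic model with $\psi\gg1$ at Hubble crossing. This regime includes Higgs inflation \cite{BS} on the brane. Let $\Psi=\psi^2/(1+\psi)$, which is proportional to $H^2/B$. By (\ref{dx}) and (\ref{quartN}),
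\begin{equation}
\frac{dN}{dx}=\frac{3\alpha}{4}\,\frac{\psi(\psi+\theta)}{2+\psi},\qquad\theta=\frac{(\alpha-1)(1-s)}{\alpha}.
\end{equation}
As $0\le\theta\le1$, the fraction $\psi(\psi+\theta)/(2+\psi)$ differs from $\Psi$ by at most $\psi/(2+\psi)$. By (\ref{dx}), the integral of this bound over $x$ is at most $\ln(1+\psi)$. Hence
\begin{equation}
\Big|N-\frac{3\alpha}{4}\Psi Q\Big|\le\frac{3\alpha}{4}\ln(1+\psi),
\end{equation}
where
\begin{equation}
Q=\frac{B(H)}{H^2}\int_0^{H^2}\!\frac{d\tilde H^2}{B(\tilde H)}=\int_{-\infty}^xd\tilde x\;e^{-\int_{\tilde x}^x(1+s)}.
\label{Q}
\end{equation}
From $0\le s\le\frac12$ we get $\frac23\le Q\le1$.

For $\psi\gg1$ we also have $Z\simeq6\xi\alpha$ and $d\psi/dN\simeq4(1+s)/(3\alpha)$, while $d\ln Z/d\ln\psi=O(1/\psi)$ by (\ref{ds}) and (\ref{dx}). Equations (\ref{quartr}) then give
\begin{gather}
1-n_s=\frac{2(1+s)Q}{N},\qquad r=\frac{12\alpha Q^2}{N^2},\label{plateau}\\
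{\cal P}_\zeta=\frac{bN^2}{72\pi^2\alpha\xi^2Q^2}.\label{norm}
\end{gather}
The relative errors are $O(\ln\psi/\psi)$, uniformly in the brane parameters. The whole effect of the bulk is contained in the two numbers $s$ and $Q$.

We can find exactly which pairs $(s,Q)$ occur. Fix $s$ at Hubble crossing. By (\ref{ds}) and the comparison theorem for first-order equations, the function $s$ at smaller $x$ lies between the solutions of the two limiting equations. It is smallest when the upper bound is saturated, which happens for $\kappa_4^{-2}=0$. It is largest when the lower bound is saturated, which happens for $\mu=0$. Since (\ref{Q}) decreases when $s$ increases, these two cases give the extreme values of $Q$.

In the first case $1/B\propto W+\mu$ and $\mu/W=1-2s$. In the second, $B=\kappa_4^{-2}(1+u)$ with $u=2M^3\kappa_4^2/H=2s/(1-2s)$. The integrals (\ref{Q}) are elementary and give
\begin{align}
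Q_+(s)&=\frac{6-15s+10s^2}{6(1-s)^2},\\
Q_-(s)&=2(1+u)\Big[\frac12-u+u^2\ln\Big(1+\frac1u\Big)\Big].
\end{align}
At fixed $s$, the ratio $\mu/W$ can be varied continuously from $0$ to $1-2s$, so every intermediate value of $Q$ occurs. The attainable region of the $(n_s,r)$ plane is therefore the image under (\ref{plateau}) of
\begin{equation}
0\le s\le\tfrac12,\qquad Q_-(s)\le Q\le Q_+(s).
\label{region}
\end{equation}

The maximum of $(1+s)Q_+$ is $1.065$, at the root $s\simeq0.245$ of $10s^3-30s^2+19s-3=0$. The minimum of $(1+s)Q_-$ is $0.961$, at $u\simeq0.46$. To the digits shown, the optimal ranges are
\begin{equation}
\frac{16}{3}\le\frac{N^2r}{\alpha}\le12,\qquad1.92\le N(1-n_s)\le2.13 .
\label{window}
\end{equation}
Table \ref{tab} lists the extreme points.

\begin{table}
\caption{\label{tab}Extreme points of the region (\ref{region}) for the quartic potential in the large field regime.}
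\begin{ruledtabular}
\begin{tabular}{lccc}
Regime & $s$ & $N(1-n_s)$ & $N^2r/\alpha$\\ \hline
Four-dimensional & $0$ & $2$ & $12$\\
High-energy RS & $1/2$ & $2$ & $16/3$\\
Crossover, $\kappa_4^{-2}=0$ & $0.24$ & $2.13$ & $8.8$\\
Crossover, $\mu=0$ & $0.16$ & $1.92$ & $8.3$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The value $16/3$ has a simple origin. The potential $\tilde V$ of (\ref{equiv}) approaches its plateau as $1/\psi$. In four dimensions $\psi\propto\varphi^2$. In the high-energy regime $B\propto1/H\propto1/\varphi$, so $\psi\propto\varphi^3$. The exponent of the plateau is larger by a factor $3/2$, and $r$ is smaller by a factor $4/9$.

For $N=60$ and $\xi\gg1$, Eq.~(\ref{window}) gives $0.9645\lesssim n_s\lesssim0.968$ and $0.0015\lesssim r\lesssim0.0033$. The logarithmic corrections, which are contained in (\ref{quartN}), amount to about ten percent in $r$ and $10^{-3}$ in $n_s$. So at fixed $N$ the brane can more than halve $r$, but it shifts $n_s$ by only about $0.002$ at most.

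The brane also cannot reduce the large coupling that Higgs inflation needs. For $\xi\gg1$ and fixed $b$, $N$ and ${\cal P}_\zeta$, Eq.~(\ref{norm}) gives $\xi\propto1/Q$. The required $\xi$ lies between $1$ and $3/2$ times its four-dimensional value.

\section{Conclusion}

We have obtained the slow-roll spectra of non-minimal inflation on a warped DGP brane from the five-dimensional theory. A displacement of the brane in the unperturbed bulk diagonalizes the quadratic action about de Sitter space exactly. The scalar amplitude is governed by $F_S$ and the tensor amplitude by $F_T$. These two masses are related through the horizon entropy, and this is why $r=-8n_T$ holds for an arbitrary coupling. The Jordan and Einstein frames give the same spectra once the bulk is attached to the same metric in both.

For $f=\xi\varphi^2$ the predictions can be bounded without choosing the tension or the crossover scale. The quadratic potential has no viable slow-roll regime at the couplings considered in Ref.~\cite{NR}, and at weak coupling it is constrained by (\ref{q2}). The quartic potential obeys the asymptotically sharp bound (\ref{floor}) and, at large field, fills the region (\ref{region}). Its high-energy limit $r=16/(3N^2)$ differs from the four-dimensional value $12/N^2$ by more than a factor of two, so a measurement of $r$ at the $10^{-3}$ level can test it.

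We have not computed the next order in slow roll, and we have treated $N$ as a parameter instead of deriving it from a model of reheating. The bounds on the monomial models assume $\xi>0$, and the self-accelerating branch has not been considered.

\appendix

\section{Bounds on $s$, $\beta$ and $F_T$}
\label{appA}

Let $w=\mu/W\in[0,1]$ and $B_R=2M^3/(W+\mu)$, so that $B=\kappa_4^{-2}+B_R$. Then
\begin{equation}
s_R\equiv-\frac{d\ln B_R}{dx}=\frac{1-w}{2},\qquad s=s_R\frac{B_R}{B},
\end{equation}
and hence $0\le s\le s_R\le\frac12$. From $dw/dx=-\frac12w(1-w^2)$ we get $ds_R/dx=s_R(1-s_R)(1-2s_R)$. Also $d\ln(B_R/B)/dx=s-s_R$. Therefore
\begin{equation}
\frac{ds}{dx}=s\,\big(1-4s_R+2s_R^2+s\big).
\end{equation}
The bracket decreases with $s_R$ on $[s,\frac12]$. Its values at the two ends give (\ref{ds}). The upper bound is saturated for $s_R=s$, that is $\kappa_4^{-2}=0$, and the lower bound for $s_R=\frac12$, that is $\mu=0$.

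Using ${\rm arcsinh}(\mu/H)={\rm artanh}\,w$ in (\ref{FT}), we can write
\begin{equation}
F_T=F+\frac{M^3}{W}\Sigma,\qquad\Sigma=\sum_{k=0}^\infty\frac{2w^{2k}}{(2k+1)(2k+3)}.
\end{equation}
The coefficients with $k\ge1$ add up to $\frac13$, so $\frac23\le\Sigma\le\frac13(2+w^2)\le1$. This proves $\frac23F_S\le F_T\le F_S$. Finally, the terms in $\kappa_4^{-2}$ cancel in the combination
\begin{equation}
B(3-4s-3\beta)=\frac{M^3}{W}\Big[2+\frac{2w}{1+w}-3\Sigma\Big].
\end{equation}
The bracket is at least $w-w^2\ge0$, which completes the proof of (\ref{sb}).

\section{Proof of Eq.~(\ref{q2})}
\label{appB}

Set $Z=1$, so that $D=1+\psi-s$. By (\ref{ds}), $ds/dx\ge-\frac1{16}$. Since $H^2\propto\psi/(1+\psi)$, for $\tilde\psi<\psi$ we have
\begin{equation}
s(\tilde\psi)\le s+\tfrac1{16}\ln(\psi/\tilde\psi),
\end{equation}
where $s$ is the value at Hubble crossing. Moreover,
\begin{equation}
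\int_0^\psi\frac{\ln(\psi/\tilde\psi)}{1-\tilde\psi^2}\,d\tilde\psi=\sum_{k=0}^\infty\frac{\psi^{2k+1}}{(2k+1)^2}\le{\rm artanh}\,\psi .
\end{equation}
Equation (\ref{quadN}) thus gives $4\xi N\ge\psi p$, with
\begin{equation}
p=\frac1\psi\Big[\Big(\frac{15}{16}-s\Big){\rm artanh}\,\psi-\frac12\ln(1-\psi^2)\Big].
\end{equation}
Together with (\ref{sb}), (\ref{quadN}) and (\ref{quadns}), this yields
\begin{equation}
Nr\ge\frac{8(1-\psi)^2p}{1+\psi-\frac43s},\qquad N(1-n_s)\ge\frac{Ap}{1+\psi-s}.
\end{equation}

We now treat $\psi$ and $s\in[0,\frac12]$ as independent. The power series of $p$ in $\psi$ has positive coefficients. So $p$ is increasing and convex in $\psi$, and $p\ge\frac{15}{16}-s$. At $\psi_0=0.44$,
\begin{gather}
p\simeq1.2507-1.0733\,s,\quad\partial_\psi p\simeq1.0398-0.3792\,s,\nonumber\\
A=2.6336+0.56\,s .
\end{gather}

First let $G_1=8(1-\psi)^2p-2.16\,(1+\psi-\frac43s)$. For $\psi\le\psi_0$, convexity gives $\partial_\psi p-2p\le-0.83+1.63\,s<0$, so $G_1$ decreases with $\psi$. At $\psi_0$ it is linear in $s$, with the values $0.027$ at $s=0$ and $0.121$ at $s=\frac12$. Thus $G_1>0$ for $\psi\le\psi_0$, and $Nr\le2.16$ requires $\psi>\psi_0$.

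Next let $G_2=Ap-2.2\,(1+\psi-s)$. For $\psi\ge\psi_0$ the function $A$ is increasing and $A\,\partial_\psi p\ge2.63\times0.85>2.2$, so $G_2$ increases with $\psi$. At $\psi_0$ it is concave in $s$, with the values $0.126$ at $s=0$ and $0.012$ at $s=\frac12$. Thus $G_2>0$ for $\psi\ge\psi_0$, and $N(1-n_s)>2.2$.

\end{document}
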